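\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Antisymmetry of second eigenfunctions and eigenvalue gaps for stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Ba\~nuelos and Kulczycki made two conjectures about stable processes in convex planar domains with two axes of symmetry: that the second eigenfunction of the Cauchy process is antisymmetric, and that for every index $\alpha$ the spectral gap is at least that of the circumscribed rectangle. We prove antisymmetry for all rectangles when $0<\alpha<2$, for all sufficiently long domains when $1\le\alpha<2$, and for all domains of the class when $\alpha$ is close to $2$. We show that it fails for the Cauchy process if convexity is required only in the coordinate directions, although this suffices for Brownian motion. We disprove the second conjecture. We also prove that in every bounded convex domain in $\R^d$, the number $\lambda_n^{1/\alpha}$ differs from its Brownian counterpart by at most $\theta_\alpha/r_D$, where $r_D$ is the inradius and $\theta_\alpha$ depends on neither $n$ nor $d$.}

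\smallskip
\centerline{\bf Contents}
\begin{itemize}
\item[\S1.] {\sl Introduction}
\item[\S2.] {\sl Variational inequalities}
\item[\S3.] {\sl Proof of Theorems \ref{main} and \ref{compare}}
\item[\S4.] {\sl Proof of Theorems \ref{payne} and \ref{hexagon}}
\item[\S5.] {\sl Concluding Remarks}
\end{itemize}
\end{abstract}

\section{Introduction}

For Brownian motion killed on leaving a convex domain, the second eigenvalue is well understood. Andrews and Clutterbuck \cite{AC} found the sharp lower bound for the spectral gap. In the plane the second nodal line is an arc joining two boundary points \cite{A}. If the domain is symmetric in both coordinate axes, the second eigenfunction may be taken antisymmetric in one of them \cite{P}.

Much less is known for the symmetric $\alpha$-stable processes, $0<\alpha<2$. The restriction of an eigenfunction to a nodal domain is no longer an eigenfunction, and the ground state need not be log-concave \cite{DFGP}. In \cite{BK2}, Ba\~nuelos and Kulczycki estimated the distance from $\lambda_1$ to the first antisymmetric eigenvalue of the Cauchy process. For convex planar domains symmetric in both axes they conjectured the following.
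\begin{itemize}
\item[(A)] For $\alpha=1$, some second eigenfunction has its nodal line on a coordinate axis (\cite{BK2}, Conjecture 1.1).
\item[(B)] For $0<\alpha<2$, the gap $\lambda_2-\lambda_1$ is at least the gap of the smallest rectangle which contains the domain and has sides parallel to the axes (\cite{BK2}, Conjecture 4.2).
\end{itemize}
They pointed out that (A) was open even for a disk or a rectangle. Antisymmetry has since been proved for balls; see \cite{DKK}, \cite{FFTW}, \cite{BBDG}, \cite{KW}. Lower bounds for the gap which avoid (A) were found in \cite{BK3} and \cite{DK}, and R.~Chen \cite{C} determined the spectral asymptotics of thin planar domains. To our knowledge (A) has remained open for the square, and (B) for every $\alpha$. In this paper we disprove (B), prove (A) for rectangles and outside a compact family of shapes, and show that (A) depends on convexity in a way that its Brownian model does not.

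Let $D\subset\R^d$ be a bounded Lipschitz domain and put $s=\alpha/2$. The killed process has the Dirichlet form
\begin{equation}
\E(u)=\int_{\R^d}|\zeta|^\alpha|\wh u(\zeta)|^2\,d\zeta
=\frac12\iint (u(p)-u(q))^2J(p-q)\,dp\,dq,
\end{equation}
where $J(p)=\mathcal A_{d,\alpha}|p|^{-d-\alpha}$ and the Fourier transform is unitary. Its domain $\F(D)$ consists of the functions in $H^s(\R^d)$ which vanish almost everywhere off $D$. We denote its eigenvalues by $\lambda_1<\lambda_2\le\cdots$, and those of the Dirichlet Laplacian by $\mu_1<\mu_2\le\cdots$.

Call $D\subset\R^2$ {\it doubly symmetric} if it is invariant under the reflections in both axes. Let $\lambda_x$ be the lowest eigenvalue among functions odd in $x$. It is simple, and its eigenfunction $\varphi_x$ is even in $y$ and positive where $x>0$ (see \S2). Define $\lambda_y$ and $\varphi_y$ likewise. Let $\lambda_e$ be the {\it second} eigenvalue among functions even in both variables. Then $\lambda_2=\min(\lambda_x,\lambda_y,\lambda_e)$. The inequality
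\begin{equation}\label{anti}
\min(\lambda_x,\lambda_y)<\lambda_e
\end{equation}
says that the second eigenspace is spanned by $\varphi_x$, by $\varphi_y$, or by both. In particular it implies (A).

\begin{thm}\label{main}
There are absolute constants $L_0<\infty$ and $\alpha_0<2$ with the following property. Let $D$ be a convex doubly symmetric domain with circumscribed rectangle $(-L,L)\times(-1,1)$, $L\ge1$. Then \eqref{anti} holds in each of these cases:
\begin{itemize}
\item[(i)] $D$ is a rectangle and $0<\alpha<2$;
\item[(ii)] $L\ge L_0$ and $1\le\alpha<2$;
\item[(iii)] $\alpha_0\le\alpha<2$.
\end{itemize}
\end{thm}

This falls short of (A) in full: for $\alpha=1$, the nonrectangular domains with $L<L_0$ are not covered. For a fixed $\alpha$, the one-dimensional limit behind (ii) is the one found in \cite{C}. We give a short derivation which is uniform in $\alpha$, since (iii) requires this.

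Payne's argument \cite{P} needs convexity only in a coordinate direction. Its first conclusion, that the nodal set reaches the boundary, has a fractional version \cite{BoK}. Antisymmetry, however, can be destroyed by an arbitrarily small bump. Fix a smooth even function $b\ge0$, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $b(0)=1$.

\begin{thm}\label{payne}
Let $\alpha=1$ and $D=\{|x|<L,\ |y|<1+\eps b(x)\}$. If $\eps>0$ is small and $L\ge L(\eps)$, then $\lambda_e<\min(\lambda_x,\lambda_y)$. Thus every second eigenfunction is even in both variables and changes sign in each quadrant.
\end{thm}

Our counterexample to (B) uses Theorem \ref{main}(i) to identify the second eigenvalue of the square.

\begin{thm}\label{hexagon}
Let $\eps=\alpha^{3/4}$ and let $D$ be the convex doubly symmetric hexagon
$$
D=\{(x,y):\ e^{-\eps}|x|+|y|<1,\ |x|<1\},
$$
whose circumscribed rectangle is $R=(-1,1)^2$. For all sufficiently small $\alpha>0$,
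$$
\lambda_2(D)-\lambda_1(D)<\lambda_2(R)-\lambda_1(R).
$$
\end{thm}

Our last theorem requires no symmetry. Chen and Song \cite{CS} proved that $\frac12\mu_n^s\le\lambda_n\le\mu_n^s$ for convex domains. The factor $\frac12$ can be replaced by an additive error.

\begin{thm}\label{compare}
Let $D\subset\R^d$ be a bounded convex domain of inradius $r_D$. For $0<\alpha<2$ and $n\ge1$,
$$
\sqrt{\mu_n}-\frac{\theta_\alpha}{r_D}\le\lambda_n^{1/\alpha}\le\sqrt{\mu_n},
\qquad
\theta_\alpha=\frac\pi2\sqrt{1-s}+\artanh\sqrt{1-s}.
$$
\end{thm}

Note that $\theta_1<2$ and that $\theta_\alpha\to0$ as $\alpha\to2$. The error cannot be made to decay with $n$: for $D=(-1,1)$ the difference $\sqrt{\mu_n}-\lambda_n^{1/\alpha}$ tends to $(2-\alpha)\pi/8$ by \cite{K}.

The inequality $\mu_2/\mu_1\le j_{d/2,1}^2/j_{d/2-1,1}^2$ of \cite{AB}, together with $\sqrt{\mu_1}\le j_{d/2-1,1}/r_D$, now gives the following.

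\begin{cor}
For the Cauchy process in a bounded convex domain $D\subset\R^d$,
$$
\lambda_2-\lambda_1\le\frac{j_{d/2,1}-j_{d/2-1,1}+2}{r_D}.
$$
\end{cor}

The numerator is bounded in $d$, while the one in Theorem 1.2 of \cite{BK2} grows like $d/4$.

In \S2 we prove the variational inequalities used later. The main one, Lemma \ref{rankone}, bounds the planar form from below by a form in one variable, with no error term. The positive results are proved in \S3 and the counterexamples in \S4. Some open questions are collected in \S5. Throughout, $\|\cdot\|$ is the $L^2$ norm, and $c,C$ are positive constants which may change from line to line.

\section{Variational inequalities}

We begin with two known identities. Let $w$ be an eigenfunction with eigenvalue $\lambda$. Let $\chi$ be bounded and Lipschitz or, if $\alpha<1$, the indicator of a strip. Testing the equation against $\chi^2w$ gives (compare \cite{DK})
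\begin{equation}\label{ims}
\E(\chi w)-\lambda\|\chi w\|^2=\frac12\iint(\chi(p)-\chi(q))^2w(p)w(q)J(p-q)\,dp\,dq.
\end{equation}
Next, let $\Pi=\{x>0\}\subset\R^2$ and let $\tilde q$ be the reflection of $q$ in $\{x=0\}$. If $u$ is odd in $x$, then
$$
\E(u)=\iint_{\Pi\times\Pi}\left[(u(p)-u(q))^2J(p-q)+(u(p)+u(q))^2J(p-\tilde q)\right]dp\,dq.
$$
In particular, if also $u\ge0$ on $\Pi$,
\begin{equation}\label{fold}
\E(|u|)=\E(u)-4\iint_{\Pi\times\Pi}u(p)u(q)J(p-\tilde q)\,dp\,dq.
\end{equation}

Since $J(p-q)>J(p-\tilde q)$ on $\Pi\times\Pi$, replacing $u$ by $\sgn(x)|u|$ strictly lowers the energy unless $u$ has one sign on $\Pi$. An eigenfunction for $\lambda_x$ therefore has one sign on $\Pi$. It is smooth in $D$, and the pointwise equation excludes a zero in $D\cap\Pi$. Hence $\lambda_x$ is simple and $\varphi_x$ is even in $y$. For $\alpha=1$ this goes back to \cite{BK1}.

We now separate the two variables. For $t\ge0$ and $v,w\in L^2(\R)$ put
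$$
\delta_t(\eta)=(t+\eta^2)^s-|\eta|^{2s},\qquad
K_t(v,w)=\int\delta_t\,\wh v\,\overline{\wh w}\,d\eta,\qquad K_t(v)=K_t(v,v).
$$
Note that $0\le\delta_t\le t^s$. For $u\in H^s(\R^2)$ we have
\begin{equation}\label{split}
\E(u)=\int\E(u(x,\cdot))\,dx+\K(u),\qquad
\K(u)=\iint\delta_{\xi^2}(\eta)|\wh u(\xi,\eta)|^2\,d\xi\,d\eta.
\end{equation}
Given a real nonzero $\phi\in L^2(\R)$ and $t_0>0$, define
\begin{equation}\label{defs}
\tau(t)=K_t(\phi),\qquad \beta=\frac{t_0\tau'(t_0)}{\tau(t_0)},\qquad
\ell(v)=\frac{K_{t_0}(v,\phi)}{\tau(t_0)}.
\end{equation}
The function $\tau$ is increasing and strictly concave, $0<\beta<1$, and $\ell(\phi)=1$.

\begin{lem}\label{rankone}
Let $u\in H^s(\R^2)$ and $g(x)=\ell(u(x,\cdot))$. Then
$$
\K(u)\ge\tau(t_0)\int\frac{\xi^2}{\beta t_0+(1-\beta)\xi^2}\,|\wh g(\xi)|^2\,d\xi.
$$
\end{lem}

\begin{proof}
The formula $z^s=c_s\int_0^\infty\frac{z}{z+m}m^{s-1}dm$ shows that $\delta_t(\eta)=\int\frac{t}{t+m}\,\rho_\eta(dm)$ for a positive measure $\rho_\eta$ on $(0,\infty)$. We also have the identity
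$$
\left(\frac{t_0}{t_0+m}\right)^2\frac{t+m}{t}
=\frac{t_0}{t_0+m}+\frac{t_0m}{(t_0+m)^2}\left(\frac{t_0}{t}-1\right).
$$
The Cauchy--Schwarz inequality for the measure $\rho_\eta(dm)\,d\eta$ therefore gives
$$
|K_{t_0}(v,\phi)|^2\le K_t(v)\left[\tau(t_0)+t_0\tau'(t_0)\left(\frac{t_0}t-1\right)\right]
=K_t(v)\,\tau(t_0)\,\frac{\beta t_0+(1-\beta)t}{t}.
$$
Apply this with $t=\xi^2$ to the Fourier transform of $u$ in $x$, and integrate in $\xi$.
\end{proof}

Let $I=(-1,1)$. Denote by $\nu$ the first eigenvalue of $I$, and by $\nu_e$ its second eigenvalue among even functions.

\begin{lem}\label{interval}
For $0<\alpha<2$ we have $\nu_e>(5\pi^2/4)^s$.
\end{lem}

\begin{proof}
Let $v\in\F(I)$ be even, with $\int v=0$ and $\|v\|=1$. Since $\log(5/4)<0.27$, by the min-max principle and Jensen's inequality it suffices to prove
\begin{equation}\label{logbound}
\int\log(\eta^2/\pi^2)\,|\wh v|^2\,d\eta\ge0.27.
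\end{equation}
Write $v=\sum_{n\ge1}a_n\cos n\pi y$ on $I$, so that $\sum a_n^2=1$. For $m>0$ set
$$
e_n(m)=\frac1{m^2+n^2\pi^2},\qquad F(m)=\sum(-1)^na_ne_n(m).
$$
The decaying solution of $m^2f-f''=v$ on $\R$ satisfies $f'(\pm1)=\mp mf(\pm1)$. Hence on $I$ it equals $\sum a_ne_n\cos n\pi y-e^{-m}F\cosh my$. As $\int v\cosh my\,dy=2mF\sinh m$, we get
$$
\int\frac{|\wh v|^2}{\eta^2+m^2}\,d\eta=\sum a_n^2e_n(m)-m(1-e^{-2m})F(m)^2.
$$
Now use $\log(\eta^2/\pi^2)=\int_0^\infty[(\pi^2+m^2)^{-1}-(\eta^2+m^2)^{-1}]\,2m\,dm$. The left side of \eqref{logbound} becomes
$$
\sum 2a_n^2\log n+\|F\|_*^2,
$$
where $\|\cdot\|_*$ is the norm of $L^2\big((0,\infty),\,2m^2(1-e^{-2m})\,dm\big)$.

We have $\int_0^\infty2m^2e_1e_n\,dm=1/(n+1)$. Thus $0<\langle e_1,e_n\rangle_*\le1/(n+1)$ and $\|e_1\|_*^2\ge\frac12-\frac1{2\pi^4}>0.49$. Put $r^2=\sum_{n\ge2}a_n^2$. Since $\sum_{n\ge2}(n+1)^{-2}<0.63^2$, projecting $F$ on $e_1$ gives $\|F\|_*\ge0.7|a_1|-0.9r$. Therefore
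$$
0.49a_1^2\le(\|F\|_*+0.9r)^2\le1.81(\|F\|_*^2+r^2).
$$
As $2\log2>1.38$, the left side of \eqref{logbound} is at least $0.27a_1^2+0.38r^2\ge0.27$.
\end{proof}

The last lemma of this section is needed only for long domains.

\begin{lem}\label{band}
Let $1\le\alpha<2$, and let $\phi$ in \eqref{defs} be the normalized positive ground state of $I$. The following hold with absolute constants.
\begin{itemize}
\item[(a)] For $0<t\le1$, $\tau(t)$ is comparable to $t\int_0^1(t+\eta^2)^{s-1}d\eta$, and $K_t(v)\le C\tau(t)\|v\|^2$ for $v\in L^2(I)$.
\item[(b)] For $0<t_0\le1$ we have $1-\beta\le C/\log(2/t_0)$, and $|\ell(v)|\le C\|v\|$ for $v\in L^2(I)$.
\item[(c)] Let $g\in C_c^\infty(\R)$, and let $h$ be Lipschitz with values in $[1/2,2]$ near the support of $g$. Put $V=\nu(h^{-\alpha}-1)$ and $u(x,y)=g(x)h(x)^{-1}\phi(y/h(x))$. Then $\|u\|^2=\int g^2/h$ and
$$
\E(u)-\nu\|u\|^2\le\int\frac{Vg^2}h
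+\left[\Big(\int\tau(\xi^2)|\wh g|^2d\xi\Big)^{1/2}+C\|(h-1)g'\|+C\|h'g\|\right]^2.
$$
\end{itemize}
\end{lem}

\begin{proof}
Since $\nu\le(\pi/2)^\alpha$, at least half the mass of $|\wh\phi|^2$ lies in $[-\pi,\pi]$. As $\phi$ is even and nonnegative, $\wh\phi\ge\cos(1)\|\wh\phi\|_\infty\ge c$ on $[-1,1]$. Also $\|\wh v\|_\infty\le C\|v\|$ for $v\in L^2(I)$. Part (a) now follows from
$$
st(t+\eta^2)^{s-1}\le\delta_t(\eta)\le t(t+\eta^2)^{s-1}.
$$

The bound for $\ell$ follows from (a) and the Cauchy--Schwarz inequality. From $\delta_t\le st|\eta|^{2s-2}$ we get $t\,\partial_t\delta_t\ge\delta_t\,\eta^2/(t+\eta^2)$, and so
$$
\tau(t)-t\tau'(t)\le Ct^2\int(t+\eta^2)^{s-2}d\eta\le Ct^{s+1/2}.
$$
On the other hand, (a) gives $\tau(t)\ge ct^{s+1/2}\int_0^1(t+\eta^2)^{-1/2}d\eta$. This proves (b).

For (c), the first term of \eqref{split} equals $\int(\nu+V)g^2/h$ by scaling, and $\K(g\phi)=\int\tau(\xi^2)|\wh g|^2$. Since $\delta_{\xi^2}(\eta)\le\xi^2|\eta|^{2s-2}$,
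$$
\K(u-g\phi)\le\iint|\eta|^{2s-2}
\left|g'\int_1^h\eta\,\wh\phi\,'(\kappa\eta)\,d\kappa+gh'\eta\,\wh\phi\,'(h\eta)\right|^2d\eta\,dx.
$$
For $1/2\le\kappa\le2$ we have $\int|\eta|^{2s}|\wh\phi\,'(\kappa\eta)|^2d\eta\le C\|y\phi\|_{H^s}^2\le C$. The triangle inequality for $\K^{1/2}$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{compare}}

We start with Theorem \ref{compare}, which is used in part (iii) of Theorem \ref{main}. Its proof turns stable trial functions into Brownian ones by a multiplier with finite propagation, a device familiar from \cite{CGT}.

\begin{proof}[Proof of Theorem \ref{compare}]
The upper bound is known, and follows from Jensen's inequality and the min-max principle. For the lower bound we scale and translate so that $\lambda_n=1$ and $B(0,r_D)\subset D$. Put $\kappa=\sqrt{1-s}$, $\vartheta=\artanh\kappa$, and
$$
\rho(t)=\sqrt{s+(1-s)t^2},\qquad
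m(t)=\frac{\sin(\pi\rho(t)/2)}{\rho(t)}\,\cos\big(\vartheta\sqrt{t^2-1}\big).
$$
For $t\ge1$ clearly $\rho^2m^2\le1$. For $0\le t<1$ put $z=\sqrt{1-t^2}$, so that $\rho^2=1-\kappa^2z^2$. By concavity, $\sin(\pi\rho/2)\ge\rho$ and $\tanh(\vartheta z)\ge\kappa z$. The latter says that $\cosh(\vartheta z)\ge1/\rho$, and hence $\rho^2m^2\ge1$. Since also $t^{2-2s}\le\rho^2$, we obtain for all $t\ge0$
\begin{equation}\label{symbol}
(t^2-1)m(t)^2\le\frac{t^2-1}{\rho^2}=\frac1s\left(\frac{t^2}{\rho^2}-1\right)\le\frac{t^\alpha-1}{s}.
\end{equation}

The function $m$ is entire in $t^2$. Moreover, for $\zeta\in\mathbb C^d$ and real $a$ we have $|\mathrm{Im}\sqrt{\zeta\cdot\zeta+a}|\le|\mathrm{Im}\,\zeta|+\sqrt{|a|}$. So $m(|\zeta|)$ extends to an entire function bounded by $Ce^{\theta_\alpha|\mathrm{Im}\,\zeta|}$. By the Paley--Wiener--Schwartz theorem, $M=m(\sqrt{-\Delta})$ is convolution with a distribution supported in $\overline B(0,\theta_\alpha)$.

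By convexity, $\overline D+\overline B(0,\theta_\alpha)$ lies in the closure of $D'=(1+\theta_\alpha/r_D)D$. As $m(t)=O(1/t)$ and $m\ne0$ almost everywhere, $M$ maps $L^2(D)$ injectively into $H_0^1(D')$. If $u$ is in the span of the first $n$ eigenfunctions, then \eqref{symbol} gives
$$
\|\nabla Mu\|^2-\|Mu\|^2\le s^{-1}(\E(u)-\|u\|^2)\le0.
$$
Thus $\mu_n(D')\le1$, that is, $\sqrt{\mu_n(D)}\le1+\theta_\alpha/r_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We exhibit a number $\Lambda$ with $\lambda_x<\Lambda\le\lambda_e$. Let $t_0=\pi^2/L^2$. Let $\Lambda$ be the minimum of $\E(v)+K_{t_0}(v)$ over even $v\in\F(I)$ with $\|v\|=1$, and take $\phi$ in \eqref{defs} to be a minimizer.

Let $f=L^{-1/2}\sin(\pi x/L)$ on $(-L,L)$ and $f=0$ elsewhere. Then $\|f\|=1$ and $\int\xi^2|\wh f|^2=t_0$. By the strict concavity of $\tau$,
$$
\lambda_x\le\E(f\phi)=\E(\phi)+\int\tau(\xi^2)|\wh f|^2d\xi<\E(\phi)+\tau(t_0)=\Lambda.
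$$

Testing with $\cos(\pi y/2)$ and using Jensen's inequality gives $\Lambda\le(\pi^2/4+t_0)^s$. So $\Lambda<\nu_e$ by Lemma \ref{interval}. Hence the form $q=\E-\Lambda\|\cdot\|^2$ is not negative definite on any two-dimensional space of even functions in $\F(I)$.

The Euler equation for $\phi$ reads $q(v,\phi)=-\tau(t_0)\ell(v)$. In particular $q(\phi)<0$, and $v-\ell(v)\phi$ is $q$-orthogonal to $\phi$. It follows that $q(v-\ell(v)\phi)\ge0$, which means that
\begin{equation}\label{reverse}
q(v)\ge-\tau(t_0)\ell(v)^2\qquad\text{for even }v\in\F(I).
\end{equation}

Let $u\in\F(D)$ be even in both variables, put $g(x)=\ell(u(x,\cdot))$, and impose the single linear condition $\int g=0$. Then $g=G'$ for an odd $G\in H_0^1(-L,L)$. By \eqref{split}, \eqref{reverse} and Lemma \ref{rankone},
$$
\E(u)-\Lambda\|u\|^2\ge\beta\tau(t_0)\int\frac{\xi^2-t_0}{\beta t_0+(1-\beta)\xi^2}\,|\wh g|^2\,d\xi.
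$$
The denominator is at most $\xi^2$ where the numerator is positive, and at least $\xi^2$ where it is negative. So the integral is at least
$$
\int\frac{\xi^2-t_0}{\xi^2}|\wh g|^2\,d\xi=\|G'\|^2-\frac{\pi^2}{L^2}\|G\|^2.
$$
This is nonnegative because $G$ vanishes at $0$ and $\pm L$. By the min-max principle, $\lambda_e\ge\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $\lambda_e\le\lambda_x$ along a sequence of domains and of indices $\alpha\in[1,2)$, with $L\to\infty$. We mostly suppress the sequence index. Write $D=\{|x|<L,\ |y|<h(x)\}$, where $h$ is even and concave and $h(0)=1$. Let $\phi$ be the ground state of $I$.

Put $V=\nu(h^{-\alpha}-1)$ on $(-L,L)$ and $V=\infty$ elsewhere. This function is convex. Define
$$
a=\sup\{x>0:V(x)\le\tau(x^{-2})\},\qquad t_0=a^{-2},\qquad E=\tau(t_0).
$$
Since $1-h(x)\le|x|/L$, and $\tau(t)\ge ct$ for $t\le1$, we have $a\to\infty$. Hence $E\to0$, and $\beta\to1$ by Lemma \ref{band}(b).

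The even convex functions $W_n(x)=V(ax)/E$ vanish at $0$, are at most $1$ for $|x|<1$, and are at least $|x|$ for $|x|>1$. Along a subsequence they converge pointwise to a convex function $W:\R\to[0,\infty]$. Let $(-l,l)$, $1\le l\le\infty$, be the interior of $\{W<\infty\}$. On its compact subsets, $W_n$ and $W_n'$ are uniformly bounded for large $n$.

The form $\int(g'^2+Wg^2)$ has discrete spectrum. Let $\gamma_o$ be its first odd eigenvalue and $\gamma_e$ its second even eigenvalue. Then $\gamma_o<\gamma_e$, by Sturm's argument. Indeed, the second even eigenfunction vanishes at some $x_0\in(0,l)$. The odd extension of its restriction to $\{x>x_0\}$ has Rayleigh quotient $\gamma_e$, and it is not an eigenfunction because it vanishes on $(-x_0,x_0)$.

Let $g\in C_c^\infty(-l,l)$ be odd and normalized, and apply Lemma \ref{band}(c) to $a^{-1/2}g(x/a)$. On its support, $1-h=O(E)$ and $h'=O(E/a)$. By concavity, $\tau(t_0\xi^2)\le E(1-\beta+\beta\xi^2)$. Therefore
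$$
\limsup\frac{\lambda_x-\nu}{E}\le\int(g'^2+Wg^2).
$$
The infimum of the right side over such $g$ is $\gamma_o$, as one sees by contracting, cutting off and mollifying a minimizer. Fix $\gamma\in(\gamma_o,\gamma_e)$. Then eventually $\lambda_e\le\nu+\gamma E$.

Let $u$ be a unit vector in the span of the first two eigenfunctions even in both variables. Put $f(x)=\langle u(x,\cdot),\phi\rangle$ and $g(x)=\ell(u(x,\cdot))$. By Lemma \ref{interval}, $\nu_e-\nu\ge1$. So \eqref{split} gives $\|u-f\phi\|^2\le\gamma E$, and then $\|g-f\|\to0$ by Lemma \ref{band}(b). By scaling we also have
$$
\E(u(x,\cdot))-\nu\|u(x,\cdot)\|^2\ge V(x)f(x)^2.
$$
Set $F_n(x)=\sqrt a f(ax)$ and $G_n(x)=\sqrt a g(ax)$. From \eqref{split} and Lemma \ref{rankone},
$$
\int W_nF_n^2\,dx+\int\frac{\xi^2}{\beta+(1-\beta)\xi^2}|\wh G_n|^2\,d\xi\le\gamma.
$$

Thus $G_n$ is tight in both space and frequency, and so precompact in $L^2(\R)$. The map $u\mapsto G_n$ is linear and asymptotically isometric. Along a subsequence, the images of the two eigenfunctions converge to an orthonormal pair of even functions. By Fatou's lemma, $\int(G'^2+WG^2)\le\gamma\|G\|^2$ on their span. This contradicts $\gamma<\gamma_e$.
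\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By (ii) we may assume that $1\le L\le L_0$. Define $\mu_x,\mu_y,\mu_e$ for the Laplacian as in \S1. By \cite{A}, the nodal line of any second eigenfunction of a convex planar domain is a simple arc joining two boundary points. If the eigenfunction were even in both variables, the rotation by $\pi$ would reverse this arc and exchange its two sides, on which the signs are opposite. Hence $\min(\mu_x,\mu_y)<\mu_e$.

Our domains form a compact family in the Hausdorff metric, and all contain $B(0,1/\sqrt2)$. The three eigenvalues are continuous on this family, by scaling and monotonicity. So $\sqrt{\mu_e}-\min(\sqrt{\mu_x},\sqrt{\mu_y})\ge c_0$ for an absolute $c_0>0$.

The operator $M$ commutes with the reflections, so Theorem \ref{compare} holds within each symmetry class. Consequently \eqref{anti} holds as soon as $\sqrt2\,\theta_\alpha<c_0$.
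\end{proof}

\section{Proof of Theorems \ref{payne} and \ref{hexagon}}

In Theorem \ref{payne} the bump binds one even state and no odd one. We obtain a second even state by cutting $\varphi_x$ off near the bump and taking its absolute value. By \eqref{fold} the absolute value gains energy, and the gain exceeds the cost of the cutoff.

\begin{proof}[Proof of Theorem \ref{payne}]
Let $\phi$ be the ground state of $I$, and put $h=1+\eps b$ and $\Q=\E-\nu\|\cdot\|^2$. By Lemma \ref{band}(a), $\tau(t)$ is comparable to $t\log(2/t)$ for $t\le1$. Constants in this proof do not depend on $L$.

{\it Step 1: an even state.} Apply Lemma \ref{band}(c) to $g_0(x/k)$, where $g_0\in C_c^\infty(\R)$ is even and equals $1$ on $[-1,1]$. By Jensen's inequality the integral containing $\tau$ is $O(k^{-1}\log k)$. Also $\int V/h\le-c\eps$ and $\|h'\|^2\le C\eps^2$. For small $\eps$ and large $k$ we obtain a compactly supported $u_0$, even in both variables and independent of $L$, with $\Q(u_0)<0$. It belongs to $\F(D)$ for large $L$.

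{\it Step 2: a Hardy inequality.} Put $\jx=2+|x|$ and
$$
N(u)=\iint\tau(\xi^2\wedge1)|\wh u|^2\,d\xi\,d\eta.
$$
We claim that for small $\eps$, and all $u\in\F(D)$ odd in $x$ and even in $y$,
\begin{equation}\label{hardy}
\iint\frac{\log\jx}{\jx^2}\,u^2\le CN(u),\qquad N(u)\le12\,\Q(u).
\end{equation}

For the first inequality it suffices to consider an odd function $f$ of $x$ alone. The frequencies $|\xi|>1$ are harmless, since the weight is bounded. If $\wh f$ is supported in $[-1,1]$, then with $\omega=\min(1,|x|\xi)$,
$$
|f(x)|^2\le C\Big(\int_0^1\omega|\wh f|\,d\xi\Big)^2\le C|x|^{1/2}\int_0^1\omega\,\xi^{3/2}|\wh f|^2\,d\xi.
$$
The first inequality follows because $\int\omega|x|^{1/2}\jx^{-2}\log\jx\,dx\le C\xi^{1/2}\log(2/\xi)$.

For the second, write $v^\perp=v-\langle v,\phi\rangle\phi$. For $t\le1$ we have $\delta_t\le1$, and so
$$
\tau(t)\|v\|^2\le2K_t(v)+3\|v^\perp\|^2.
$$
Recall that $\nu_e-\nu\ge1$, and that the ground state of $(-h,h)$ tends to $\phi$ in $L^2$ as $h\to1$. Hence for even $v\in\F((-h,h))$,
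$$
\E(v)-\nu\|v\|^2\ge\tfrac12\|v^\perp\|^2-o(1)\|v\|^2\qquad(\eps\to0),
$$
with no error term when $h=1$. By \eqref{split}, $\Q(u)\ge\frac16N(u)-o(1)\iint_{|x|<1}u^2$. The first inequality absorbs the error, and \eqref{hardy} is proved. We now fix $\eps$.

{\it Step 3: a second even state.} Let $w=\varphi_x$ with $\|w\|=1$. Using \eqref{hardy} and the trial function $\sin(\pi x/L)\phi(y)$,
\begin{equation}\label{small}
N(w)\le12(\lambda_x-\nu)\le12\,\tau(\pi^2/L^2)\le CL^{-2}\log L.
\end{equation}
From this and $\E(w)\le C$, for a fixed large $A$ and all large $L$, half the mass of $|\wh w|^2$ lies in $\{|\xi|\le A/L,\ |\eta|\le A\}$. Hence $\|w\|_1\ge c\sqrt L$.

Let
$$
\chi(x)=\min\left(1,\Big(\frac{4\log\jx}{\log L}-2\Big)_+\right).
$$
It vanishes for $\jx\le L^{1/2}$ and equals $1$ for $\jx\ge L^{3/4}$. Thus $\|(1-\chi)w\|_1\le CL^{3/8}$, and $\|\chi w\|_1\ge c\sqrt L$.

For $p=(x,y)$ and $q=(x+z,y')$ we have $\int_{-2}^2J(p-q)\,dy'\le C\min(|z|^{-2},|z|^{-3})$. Splitting at $|z|=\jx/2$ gives
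$$
\int_D(\chi(p)-\chi(q))^2J(p-q)\,dq\le\frac{C}{\log^2L}\,\frac{\log\jx}{\jx^2}.
$$
By \eqref{ims}, the bound $2|w(p)w(q)|\le w(p)^2+w(q)^2$, \eqref{hardy} and \eqref{small},
$$
\E(\chi w)-\lambda_x\|\chi w\|^2\le\frac{C}{L^2\log L}.
$$
Put $u_1=|\chi w|$, which is even in both variables. By \eqref{fold}, for large $L$,
$$
\E(u_1)-\lambda_x\|u_1\|^2\le\frac{C}{L^2\log L}-\frac{c\|\chi w\|_1^2}{L^3}\le-\frac{c}{L^2}.
$$

{\it Step 4: conclusion.} Since $\lambda_x\ge\nu$, we have $\E(u_0)-\lambda_x\|u_0\|^2\le-c$. The supports of $u_0$ and $u_1$ are disjoint, and
$$
|\E(u_0,u_1)|\le C\iint_{\jx\ge\sqrt L}|w|\jx^{-3}\le CL^{-5/4}.
$$
As $L^{-5/2}=o(L^{-2})$, the form $\E-\lambda_x\|\cdot\|^2$ is negative definite on the span of $u_0$ and $u_1$ for large $L$. So $\lambda_e<\lambda_x$.

Finally, $\lambda_x\to\nu$ by \eqref{small}, while \eqref{split} gives $\lambda_y\ge\lambda_2(I)/(1+\eps)>\nu$ for small $\eps$. Thus every second eigenfunction is even in both variables. Being orthogonal to the ground state, it changes sign in each quadrant.
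\end{proof}

For small $\alpha$ the gap is almost invariant under dilation. So the square $R$ and the inscribed square $S=\{|x|+|y|<1\}$ have nearly the same gap. Stretching $S$ along a diagonal splits its double second eigenvalue and lowers the gap. We shall see that cutting off the two protruding corners costs less than this gain.

\begin{proof}[Proof of Theorem \ref{hexagon}]
Assume that $\alpha\le1/10$. All constants are absolute.

{\it Step 1: uniform bounds.} Let $\lambda=\lambda_2(S)$. A normalized function $u$ supported in $R$ has $|\wh u|\le C$, so $\int_{|\zeta|<1}\log(1/|\zeta|)|\wh u|^2\le C$. By Jensen's inequality,
\begin{equation}\label{order}
e^{-C\alpha}\le\lambda_1(R)\le\lambda_2(R)\le\lambda\le\mu_2(S)^s\le e^{C\alpha}.
\end{equation}
Let $w$ be a normalized second eigenfunction of $S$. Again by Jensen's inequality, $\int\log|\zeta|\,|\wh w|^2\le C$. Hence half the mass of $|\wh w|^2$ lies in a fixed disk.

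Let $p_t$ be the free transition density, and put $k=2/\alpha$ and $t=k/(2\lambda)$. By Stirling's formula,
\begin{equation}\label{sup}
\|w\|_\infty^2\le e^{2\lambda t}\|p_t\|^2=\frac{\Gamma(k+1)}{4\pi}\Big(\frac ek\Big)^k\lambda^k\le C\alpha^{-1/2}.
\end{equation}

{\it Step 2: the splitting.} In the coordinates $X=(x+y)/\sqrt2$, $Y=(x-y)/\sqrt2$ we have $S=\{|X|,|Y|<1/\sqrt2\}$. By Theorem \ref{main}(i) there is a normalized second eigenfunction $w_1$, odd in $X$ and positive for $X>0$. It is even in $Y$ and nonincreasing in $|Y|$. To see this, write
\begin{equation}\label{heat}
\E(u)=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(\|u\|^2-\langle u,e^{t\Delta}u\rangle\big)\,t^{-1-s}\,dt.
\end{equation}
On functions odd in $X$, the heat kernel is the product of a positive kernel on $\{X>0\}$ and a Gaussian in $Y$. By the Riesz rearrangement inequality, symmetrization in $Y$ on each half-plane does not increase the energy. The claim follows from the uniqueness of the odd minimizer.

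Put $w_2(X,Y)=w_1(Y,X)$ and $w=(w_1+w_2)/\sqrt2$. This is a normalized second eigenfunction which is odd in $x$. With $\zeta=(\xi,\eta)$, define
$$
T(u)=\int(\xi^2-\eta^2)|\zeta|^{\alpha-2}|\wh u|^2\,d\zeta.
$$
We claim that $T(w)\ge c$. In the rotated frequencies, $\xi^2-\eta^2=2\xi_X\xi_Y$. The terms $T(w_1)$ and $T(w_2)$ vanish by parity, and therefore
$$
T(w)=\frac2{\Gamma(1-s)}\int_0^\infty
\big\langle\partial_Ye^{t\Delta/2}w_1,\ \partial_Xe^{t\Delta/2}w_2\big\rangle\,t^{-s}\,dt.
$$
Both functions in the inner product are odd in $X$ and in $Y$, and nonpositive for $X,Y>0$. So their product is nonnegative everywhere. For $t,X,Y\in[1,2]$, the explicit heat kernel shows that each has absolute value at least $c\|Xw_1\|_1$. Finally, $|\wh w_1(\zeta)|\le C|\zeta|\,\|Xw_1\|_1$ by oddness, so $\|Xw_1\|_1\ge c$ by Step 1. This proves the claim.

{\it Step 3: an upper bound for $\lambda_2(D)$.} Let $Z=S\cap\{|x|\ge e^{-\eps}\}$ and $u=w1_{S\setminus Z}$. Since $\mathcal A_{2,\alpha}\le C\alpha$, we have $J(p)\le C\alpha|p|^{-2.1}$ for $|p|\le2$. By \eqref{sup} and the choice $\eps=\alpha^{3/4}$,
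$$
\int_Z\int_{S\setminus Z}|w(p)w(q)|J(p-q)\,dq\,dp\le C\alpha^{1/2}\eps^{1.9}=o(\alpha\eps).
$$
Also $\|w-u\|^2\le C\alpha^{-1/2}\eps^2\to0$. Applying \eqref{ims} to $u$ and to $w-u$ gives
$$
\E(u)=\lambda\|u\|^2+o(\alpha\eps),\qquad\E(w-u)\to0.
$$
In particular $T(u)\ge c$ for small $\alpha$.

The function $u_\eps(x,y)=e^{-\eps/2}u(e^{-\eps}x,y)$ belongs to $\F(D)$, is odd in $x$, and has the same norm as $u$. Using $z^s\le1+s(z-1)$,
\begin{align*}
\E(u_\eps)&=e^{-s\eps}\int\big(|\zeta|^2\cosh\eps-(\xi^2-\eta^2)\sinh\eps\big)^s|\wh u|^2\,d\zeta\\
&\le e^{-s\eps}\big[(1+C\alpha\eps^2)\E(u)-s\eps\,T(u)\big].
\end{align*}
Hence, for small $\alpha$,
\begin{equation}\label{second}
\lambda_2(D)\le e^{-s\eps}\big(\lambda_2(S)-c\alpha\eps\big).
\end{equation}

{\it Step 4: a lower bound for $\lambda_1(D)$.} The hexagon lies in the rhombus $\{e^{-\eps}|x|+|y|<1\}$, whose side has length $(2e^\eps\cosh\eps)^{1/2}$. As in \cite{PS}, Steiner symmetrization along a side turns the rhombus into a rectangle. This rectangle is contained in a square with the same side length as the rhombus. By \eqref{heat} and the Riesz inequality, symmetrization does not increase $\lambda_1$. Therefore
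$$
\lambda_1(D)\ge(e^\eps\cosh\eps)^{-s}\lambda_1(S)\ge e^{-s\eps}\big(\lambda_1(S)-C\alpha\eps^2\big).
$$
Subtract this from \eqref{second} and use $\lambda_n(S)=2^s\lambda_n(R)$. We get
$$
\lambda_2(D)-\lambda_1(D)\le2^s\big(\lambda_2(R)-\lambda_1(R)\big)-c\alpha^{7/4}.
$$
By \eqref{order}, $(2^s-1)(\lambda_2(R)-\lambda_1(R))\le C\alpha^2$. The theorem follows.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
The proof of Theorem \ref{main}(i) uses the cross-section only through the inequality $\Lambda\le\nu_e$. It applies to $(-L,L)\times\Omega$ for any bounded Lipschitz domain $\Omega\subset\R^{d-1}$, with all of $\F(\Omega)$ in place of the even functions. Since $\Lambda\le\lambda_1(\Omega)+(\pi/L)^\alpha$, the second eigenvalue of the cylinder is simple, with an eigenfunction odd in the axial variable, whenever $(\pi/L)^\alpha\le\lambda_2(\Omega)-\lambda_1(\Omega)$. The argument may be viewed as a version, in one variable only, of the Dirichlet--Neumann bracketing used for intervals and balls in \cite{KW}.
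\end{rem}

\begin{rem}
Rounding the four corners in Theorem \ref{payne} does not affect its proof. So there are smooth doubly symmetric domains satisfying Payne's hypotheses for which antisymmetry fails. A proof of (A) in the remaining cases must therefore use more than convexity in the coordinate directions. Our constants $L_0$ and $\alpha_0$ come from compactness and are not explicit. For $\alpha<1$, the limit operator for long domains is $(-d^2/dx^2)^{(1+\alpha)/2}+W$ with $W$ even and convex \cite{C}. Sturm's argument does not apply to it.
\end{rem}

\begin{rem}
Statement (B) is true for Brownian motion (see the references in \cite{BK2}) and, by Theorem \ref{hexagon}, false for small $\alpha$. We do not know whether it holds for the Cauchy process.
\end{rem}

\end{document}
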